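\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{THEOREM}{Theorem}
\renewcommand\theTHEOREM{\Alph{THEOREM}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand\Four{\mathfrak F}
\newcommand\Rad{\mathfrak R}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cV{\mathcal V}
\newcommand\Aone{\mathbb A^1_{\bar k}}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\pr{pr}

\begin{document}
\title[Local Fourier and Katz--Radon transforms]{Local Fourier and Katz--Radon transforms of wildly ramified $\ell$-adic sheaves}
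\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
D.~Arinkin computed the local convolution of a $\cD$-module with a Kummer local system, and A.~Rojas-Le\'on proved the same formula for $\ell$-adic representations of inertia. We extend the $\ell$-adic formula to wildly ramified kernels of any rank, in a sharp range, as an isomorphism of functors over any perfect field. The proof rests on a stationary phase formula for the local Fourier transform that covers all totally wild representations in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

N.~Katz asked in \cite[Section 3.4]{Ka} how middle convolution acts on the local monodromy of an $\ell$-adic sheaf at a wildly ramified point. If $\Four$ is the local Fourier transform of G.~Laumon \cite{La}, the problem is to compute
\[\Rad_T(V)=\Four^{-1}(\Four(V)\otimes T)\]
when the kernel $T$ is a Kummer sheaf. D.~Arinkin, who called this functor the local Katz--Radon transform, solved the problem for $\cD$-modules: in slope $s$, convolution with the Kummer module $\cK^\lambda$ is the twist by $\cK^{\lambda(s+1)}$ \cite[Theorem C]{Ar}. The $\ell$-adic version is due to A.~Rojas-Le\'on \cite{RL}. It gives the isomorphism class of $\Rad_T(V)$ as a representation of inertia, for $T$ tame of rank one. Whether it comes from an isomorphism of functors is left open in \cite{RL}.

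For other kernels one has to understand $\Four$ itself. For $\cD$-modules, J.~Fang \cite{Fa} and C.~Sabbah \cite{Sa} expressed it through the Legendre transform. In characteristic $p$, such formulas were proved by L.~Fu \cite{Fu} and by A.~Abbes and T.~Saito \cite{AS}; see also \cite{RL2}. They concern representations induced from characters, and they require $p>2$ and a non-degeneracy condition. In general, an irreducible representation is not induced from a character, so there is no phase function to differentiate.

We replace differentiation by restriction to non-archimedean discs. A representation $V$ defines a local system on a punctured analytic disc. On small subdiscs, this local system is a sum of Artin--Schreier sheaves of linear functions, whose coefficients play the role of the derivative of the phase. There is a critical radius at which linearity fails. We show that at this radius $V$ is always quadratic, and that finitely many discs of this radius carry all of $\Four(V)$ (Theorem~\ref{th:A}). The critical radii of $V$ and $\Four(V)$ are inverse to each other.

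This yields a closed formula for $\Rad_T(V)$ whenever $T$ is still linear at the critical radius of $\Four(V)$ (Theorem~\ref{th:B}). If $T$ is constant at that radius, the formula is a twist (Theorem~\ref{th:C}). Both ranges are sharp. For tame $T$ we recover the theorem of \cite{RL}, add the action of Frobenius, and answer the question about functors. When $T$ and $\Four(V)$ have the same critical radius, we have no closed formula; one must then apply Theorem~\ref{th:A} to $\Four(V)\otimes T$.

Several ideas come from earlier work. The description of ramification groups by discs is that of \cite{De,AS0}. The plan of splitting off a piece of $\Four(V)$ near a critical point, and then showing that nothing else is left, is taken from \cite{AS}. Non-archimedean \'etale cohomology was applied to local Fourier transforms by L.~Ramero \cite{Ra}. Theorem~\ref{th:C} is analogous to the twisting formula for $\varepsilon$-factors of P.~Deligne and G.~Henniart \cite{DH}.

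\section{Main results}

\subsection{Notation}
Let $k$ be a perfect field of characteristic $p>0$; we allow $p=2$. Fix a prime $\ell\ne p$ and a non-trivial character $\psi:\mathbb F_p\to\overline{\mathbb Q}_\ell^\times$, and write $\cL(f)$ for the Artin--Schreier sheaf of a function $f$.

Let $\tau,\xi$ be coordinates on two affine lines, and let $z,z'$ be local coordinates chosen according to one row of the following table.
\[
\begin{array}{c|c|c|c|c|c}
\text{case}&z&z'&\text{source}&\text{target}&\kappa\\ \hline
(0,\infty)&\tau&1/\xi&\text{all slopes}&\text{slopes}<1&1+s\\
(\infty,0)&1/\tau&\xi&\text{slopes}<1&\text{all slopes}&1-s\\
(\infty,\infty)&1/\tau&1/\xi&\text{slopes}>1&\text{slopes}>1&s-1
\end{array}
\]
A \emph{representation} is a lisse $\overline{\mathbb Q}_\ell$-sheaf on $\Spec k((z))$ or on $\Spec k((z'))$. It is \emph{totally wild} if all its slopes are positive. By \cite[Th\'eor\`eme 2.4.3]{La}, the local Fourier transform $\Four$ with kernel $\cL(\tau\xi)$ is an exact equivalence from the source category to the target category, and it takes slope $s$ to slope $s/\kappa$. Its inverse is the transform in the opposite direction with kernel $\cL(-\tau\xi)$, followed by the Tate twist $(1)$. We treat the three cases together, so everything proved for $\Four$ also applies to $\Four^{-1}$.

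Let $\Omega$ be an algebraic closure of a field of Laurent series over $k$, and let $C$ be its completion. Let $\cA$ be the group of $k$-automorphisms of $\Omega$ that preserve the valuation ring. They raise the absolute value to a positive power, so they extend to $C$. Consider the Berkovich spaces
\[X=\{0<|z|<1\},\qquad X'=\{0<|z'|<1\}\]
over $C$. A \emph{point} always means an $\Omega$-point, and we name it by the value $t$ of $\tau$ or the value $x$ of $\xi$. For $t\in X$, the field $\Omega$ is an algebraic closure of $K_t=k((z(t)))$. Hence $\cA$ is transitive on points, and the stabilizer $G_t$ of $t$ is the Galois group of $K_t$. Its upper ramification groups are denoted by $G_t^r$.

A representation $V$ pulls back under $X\to\Spec k((z))$ to an $\cA$-equivariant local system, also denoted by $V$. The stalk $V_t$, with its action of $G_t$, is the usual Galois representation. For $r>0$, the disc of \emph{depth} $r$ around $t$ is
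\[D^r(t)=\{|\tau-t|\le|t|\,|z(t)|^r\}.\]
Its radius $\rad D^r(t)$ is measured in the coordinate $\tau$. A \emph{residue disc} of a closed disc $D$ is an open disc of the same radius centered at a point of $D$. The same notation is used on $X'$.

Cohomology of analytic spaces is that of \cite{Be}. For $\ell$-adic coefficients we choose a lattice, work modulo $\ell^n$, pass to the limit, and extend scalars to $\overline{\mathbb Q}_\ell$. If $\rad D\in|C^\times|$, then $D$ is the generic fiber of a formal affine line, so a lisse sheaf $Q$ on $\Aone$ defines a local system on $D$. We say that this local system has \emph{good reduction} $Q$.

\subsection{Stationary phase: example}
Take the case $(\infty,\infty)$ and $V=\cL(\tau^{q+1})$, where $q>1$ is a power of $p$. The second derivative of the phase $\tau^{q+1}+x\tau$ vanishes identically. However, on a disc around $t$ with coordinate $u=\tau-t$,
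\[V\otimes\cL(x\tau)\simeq\cL\bigl(u^{q+1}+(t^q+t^{1/q}+x)u\bigr).\]
The term $u^{q+1}$ can be dropped when the radius is less than $1$, but not when it equals $1$. For a given $x$, all roots $t$ of $t^q+t^{1/q}+x=0$ lie in one disc $D$ of radius $1$. On $D$, the sheaf has good reduction $\cL(u^{q+1})$. Its first cohomology has dimension $q$, which is the rank of $\Four(V)$. Theorem~\ref{th:A} identifies the two spaces.

\subsection{Local Fourier transform}
\begin{definition}
A local system on a disc is \emph{linear} if it is a direct sum of sheaves $\cL(c\tau)$ with $c\in C$. The \emph{linear depth} of a representation $V$ is
\[\delta(V)=\inf\{r>0: V|_{D^r(t)}\text{ is linear}\}.\]
\end{definition}
This number does not depend on $t$, and it is zero for tame $V$. We will see that it is positive for wild $V$ in the source category.

\begin{definition}
Let $V$ be an irreducible wild representation in the source category. A \emph{Legendre box} of $V$ is a product of closed discs $B=D\times D'\subset X\times X'$ such that $D$ has depth $\delta(V)$,
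\[\rad D\cdot\rad D'=1,\]
and $V\otimes\cL(x\tau)$ has a non-zero section on a residue disc of $D$ for $x\in D'$.

The Legendre boxes of a totally wild $V$ are those of its irreducible constituents. For such a box, $V_B\subset V|_D$ is the largest local subsystem for which $V_B\otimes\cL(x\tau)$ is constant on every residue disc of $D$.
\end{definition}
The choice of $x\in D'$ does not matter here. For representations in the target category, we exchange the roles of $D$ and $D'$ and use $\cL(-t\xi)$, $t\in D$, in place of $\cL(x\tau)$.

\begin{THEOREM}\label{th:A}
Let $V$ be a totally wild representation in the source category.
\begin{enumerate}
\item $V$ and $\Four(V)$ have the same Legendre boxes. If $V$ is irreducible of slope $s$, the boxes form one $\cA$-orbit, $\delta(V)$ is a rational number in $(0,s)$, and
\[\delta(V)+\kappa\,\delta(\Four(V))=s.\]
\item For each $x\in X'$, there is a $G_x$-equivariant isomorphism, functorial in $V$,
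\[\Four(V)_x\simeq\bigoplus_{B=D\times D',\ x\in D'}H^1\bigl(D,V_B\otimes\cL(x\tau)\bigr).\]
The sum runs over finitely many Legendre boxes of $V$.
\item Each $V_B\otimes\cL(x\tau)$ in this sum has good reduction $Q$, and the corresponding summand is $H^1(\Aone,Q)$. The sheaf $Q$ is quadratic: for some non-zero additive polynomial $A$, the pullback $A^*Q$ is a sum of copies of one sheaf
\[\cL\Bigl(cw+\sum_{i\ge0}c_iw^{1+p^i}\Bigr),\qquad c,c_i\in\bar k.\]
\end{enumerate}
\end{THEOREM}

In the tamely induced, non-degenerate situation of \cite{Fu}, we have $\delta(V)=s/2$. In general $\delta(V)/s$ can be arbitrarily close to $0$ or to $1$; see Section~\ref{sc:examples}.

\subsection{Katz--Radon transform}
Let $V$ be totally wild and in the source category, and let $T$ be a representation on $\Spec k((z'))$. Then $\Rad_T(V)$ is defined if $\Four(V)\otimes T$ lies in the target category.

\begin{THEOREM}\label{th:B}
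Suppose that $\Rad_T(V)$ is defined and that $\delta(T)<\delta(U)$ for every irreducible constituent $U$ of $\Four(V)$. Then $\Rad_T(V)$ is totally wild. For each $t\in X$, there is a $G_t$-equivariant isomorphism, functorial in $V$ and $T$,
\[\Rad_T(V)_t\simeq\bigoplus_{B=D\times D'}\ \bigoplus_{[a]\subset D}(V_B)_a\otimes H^0\bigl(D',T\otimes\cL((a-t)\xi)\bigr).\]
Here $B$ runs over the Legendre boxes of $V$, and $[a]$ runs over the residue discs of $D$. Each term forms a constant local system as the point $a$ varies in $[a]$, so it is independent of $a$. Only finitely many terms are non-zero.
\end{THEOREM}

In the case $(0,\infty)$, the representation $\Rad_{\Four(W)}(V)$ is the local additive convolution $V*W$ of \cite[Section 2.7]{La}. It is symmetric in $V$ and $W$. Thus Theorem~\ref{th:B} computes $V*W$ for all irreducible $V,W$ with $\delta(\Four(V))\ne\delta(\Four(W))$.

\begin{THEOREM}\label{th:C}
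Suppose that all slopes of $T$ are less than $\delta(U)$ for every irreducible constituent $U$ of $\Four(V)$. Then, functorially in $V$ and $T$,
\[\Rad_T(V)_t\simeq\bigoplus_{B=D\times D',\ t\in D}(V_B)_t\otimes H^0(D',T).\]
Suppose also that $V$ is irreducible, and put $\delta=\delta(V)$, $\delta'=\delta(\Four(V))$. Choose a Legendre box $B\ni(t,x)$, with stabilizers $H\subset G_t$ and $H'\subset G_x$. There is a canonical isomorphism $\phi:H/G_t^\delta\to H'/G_x^{\delta'}$, and
\[V_t=\Ind_H^{G_t}(V_B)_t,\qquad\Rad_T(V)_t\simeq\Ind_H^{G_t}\bigl((V_B)_t\otimes\phi^*T_x\bigr).\]
\end{THEOREM}

A tame kernel always satisfies this hypothesis. Let $V$ have a single slope $s>0$. Let $S$ be the set of open discs $\gamma=\{|\xi-x|<|x|\}$ with $|x|\rad D^s(t)=1$. Denote by $V_t[\gamma]$ the stalk of the $\cL(-x\tau)$-isotypic part of $V|_{D^s(t)}$. These subspaces give the decomposition of $V_t$ by refined Swan conductors.

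\begin{corollary}\label{co:tame}
\begin{enumerate}
\item For tame $T$, there is a functorial $G_t$-isomorphism
\[\Rad_T(V)_t\simeq\bigoplus_{\gamma\in S}V_t[\gamma]\otimes H^0(\gamma,T).\]
\item Take the case $(0,\infty)$ with $k=\bar k$, and write $s=c/d$ in lowest terms. Let $\cK_\chi,\cK_\eta$ be Kummer sheaves with $\eta^d=\chi^{c+d}$, and let $T=\cK_{\chi^{-1}}$. Then the functors $\Rad_T$ and $-\otimes\cK_\eta$ are isomorphic on representations of slope $s$.
\end{enumerate}
\end{corollary}
Part (2) answers the question at the end of \cite[Section 2]{RL}.

The next statement shows that neither range can be enlarged. Recall that in Theorem~\ref{th:B} the result is totally wild, while in Theorem~\ref{th:C} its restriction to $G_t^\delta$ is a multiple of that of $V$.

\begin{proposition}\label{pp:sharp}
Let $V$ be irreducible and wild, and let $\delta,\delta'$ be as above.
\begin{enumerate}
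\item In the case $(0,\infty)$, let $M\ne0$ have slopes less than $1$ and $\delta(M)<\delta'$; for instance, $M$ may be tame. Then $T=\Four(V)^\vee\otimes M$ has $\delta(T)=\delta'$, and $\Four^{-1}(M)$ is a direct summand of $\Rad_T(V)$.
\item In all cases, there is $r_0>\delta'$ with the following property. For every $T$ with a single slope in $(\delta',r_0)$, the restrictions of $\Rad_T(V)_t$ and $V_t$ to $G_t^\delta$ have no common constituent.
\end{enumerate}
\end{proposition}

\subsection{Organization}
Section~\ref{sc:discs} relates ramification groups to local systems on discs. Theorem~\ref{th:A} is proved in Section~\ref{sc:fourier}, and the remaining results in Section~\ref{sc:radon}.

\section{Local systems on discs}\label{sc:discs}

\subsection{Artin--Schreier sheaves and good reduction}
\begin{lemma}\label{lm:AS}
Let $h$ be a power series that converges on $\{|u|\le R\}$. The class of $\cL(h)$ does not change if we drop the constant term or terms of supremum norm less than $1$, or replace a term $au^{pn}$ by $a^{1/p}u^n$. If $h$ is a polynomial whose exponents are all prime to $p$, then $\cL(h)$ is constant if and only if $\|h\|<1$.
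\end{lemma}
\begin{proof}
The class of $\cL(h)$ is the class of $h$ modulo functions $g^p-g$. If $\|h\|<1$, then $g=-\sum_{i\ge0}h^{p^i}$ solves $g^p-g=h$. This gives everything except the last `only if'. Suppose $g^p-g=h$ with $g=\sum g_nu^n$. If there is a largest $n>0$ with $|g_n|R^n\ge1$, then the coefficient $g_n^p-g_{pn}$ of $u^{pn}$ in $h$ is non-zero, which is impossible. So $\|g-g_0\|<1$ and $\|h\|<1$.
\end{proof}

\begin{lemma}\label{lm:reduction}
Let $\cQ$ be a local system on a closed disc $D$ whose monodromy is a finite $p$-group. Suppose that $\cQ$ is constant on every residue disc and is not linear. Then $\rad D\in|C^\times|$, $\cQ$ has good reduction $Q$, and
\[H^1(D,\cQ)=H^1(\Aone,Q)\ne0.\]
\end{lemma}
\begin{proof}
The monodromy group has a quotient of order $p$. It gives a non-constant $\cL(h)$ on $D$ that is constant on all smaller concentric discs. Take $h$ to be a polynomial with exponents prime to $p$. Then $\|h\|=1$ by Lemma~\ref{lm:AS}, so $\rad D\in|C^\times|$.

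Let $Y\to D$ be the Galois covering defined by $\cQ$, of degree $n$. Since $C$ is algebraically closed, the power-bounded functions on $Y$ form a finite module over those on $D$ \cite[Section 6.4]{BGR}. The reduction of $Y$ is a reduced curve, finite over $\Aone$, and hence flat of degree $n$. The formal fibers of $Y$ are connected \cite{Bo}, and $Y$ splits over each residue disc. So every closed fiber of the reduction has $n$ points. The reduction is therefore \'etale over $\Aone$, and so is the map of formal models. This proves good reduction. The equality of cohomology groups is local acyclicity of smooth formal schemes \cite[Section 5]{Be2}.

Some irreducible summand $Q_1$ of $Q$ is not of the form $\cL(bu)$. The inertia group at infinity maps onto its monodromy group. Otherwise its image would lie in a proper normal subgroup of this $p$-group, giving an unramified covering of $\mathbb P^1$. Hence each $Q_1\otimes\cL(bu)$, $b\in\bar k$, has a single slope at infinity. These sheaves have cohomology with compact support only in degree one. It is non-zero for some $b$, because the Fourier--Deligne transform of $Q_1$ is non-zero. By the Grothendieck--Ogg--Shafarevich formula, the slope exceeds $1$ for that $b$. Then the slope of $Q_1$ exceeds $1$ too, and the same formula gives $H^1(\Aone,Q_1)\ne0$.
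\end{proof}

\subsection{Ramification filtration}
A \emph{local subfield} of $\Omega$ is a subfield $E=k_E((\pi))$ with $k_E/k$ finite and $0<|\pi|<1$. Any two of them have a common finite extension. The continuous $k$-embeddings $E\to C$ are parametrized by a finite union $X_E$ of punctured open unit discs. Its coordinate $\Pi$ is the image of $\pi$, and its base point is the inclusion. In the component of the base point, put
\[D_E^r=\{|\Pi-\pi|\le|\pi|^{1+r}\}.\]
For $E=K_t$, we get $X_E=X$ and $D_E^r=D^r(t)$. The group $\cA$ acts on $X_E$, and the stabilizer of the base point is the Galois group $G_E$.

Let $E_1/E$ be finite. There is an increasing homeomorphism $h=h_{E_1/E}$ of $(0,\infty)$ such that $D_{E_1}^{h(r)}$ is a connected component of the preimage of $D_E^r$. Indeed, we may assume $k_{E_1}=k_E$ and write $\pi=f(\pi_1)$. Weierstrass preparation gives
\[|f(\Pi_1)-\pi|=\prod_i|\Pi_1-\pi_1^{(i)}|,\]
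where the $\pi_1^{(i)}$ are the roots of the minimal polynomial of $\pi_1$, with multiplicities. If $E_1/E$ is Galois, this formula and \cite[IV, \S3]{Se} show that $h$ is the Herbrand function from upper to lower numbering. The covering $D_{E_1}^{h(r)}\to D_E^r$ is then Galois with group $\Gal(E_1/E)^r$.

Let $\cA_E^r$ be the group of those $\sigma\in\cA$ that preserve $D_{E_1}^{h(r)}$ for every finite $E_1/E$. Equivalently, $\sigma|_{E_1}\in D_{E_1}^{h(r)}$ for every $E_1$. We abbreviate $\cA_{K_t}^r$ to $\cA_t^r$.

\begin{lemma}\label{lm:filtration}
\begin{enumerate}
\item For local subfields $E,E'$, there is an increasing homeomorphism $\Psi$ of $(0,\infty)$ with $\cA_E^r=\cA_{E'}^{\Psi(r)}$.
\item $\cA_E^r$ is transitive on the points of $D_E^r$. Its elements satisfy $|\sigma y-y|<|y|$ for all $y\in\Omega^\times$.
\item The stabilizer of $D_E^r$ in $\cA$ is $\cA_E^rG_E$. It normalizes $\cA_E^r$, and $\cA_E^r\cap G_E=G_E^r$.
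\item Let $V$ be a representation of $G_E$. The monodromy group of $V|_{D_E^r}$ is the image of $G_E^r$, a finite $p$-group. The group $\cA_E^r$ preserves each local subsystem of $V|_{D_E^r}$ and acts trivially on $H^0(D_E^r,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By definition $\cA_E^r=\cA_{E_1}^{h(r)}$. Take for $E_1$ a common extension.

(2) A point of $D_E^r$ has a finite non-empty set of lifts to each $D_{E_1}^{h(r)}$. A compatible system of lifts is an isometric embedding $\sigma:\Omega\to\Omega$. It is onto because $\Omega$ is algebraic over $\sigma(E)$. For the inequality, choose $E_1\ni y$ and note that $\sigma$ fixes $k_{E_1}$ and $|\sigma\pi_1-\pi_1|<|\pi_1|$.

(3) The first claim follows from (2), and $G_E$ normalizes $\cA_E^r$ by transport of structure. The intersection is given by the description of Galois coverings above. Purely inseparable extensions add no condition, since they induce homeomorphisms.

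(4) Work modulo $\ell^n$, and choose a Galois extension $E_1$ that trivializes $V$. On $X_{E_1}$, the sheaf is constant with trivial $\cA$-equivariant structure. The covering $D_{E_1}^{h(r)}\to D_E^r$ is connected, has group $\Gal(E_1/E)^r$, and is preserved by $\cA_E^r$. So $\cA_E^r$ acts trivially on sections over this covering, and the claims follow.
\end{proof}

If $V$ is irreducible, then $G_t$ permutes the isotypic components of $V|_{D^r(t)}$ transitively, by Clifford's theorem. In particular, if one summand is linear, then $V|_{D^r(t)}$ is linear. The same holds on open discs around $t$.

\begin{corollary}\label{co:move}
If $\cL(c\tau)$ is a summand of $V|_{D^r(t)}$ and $\sigma\in\cA_t^r$, then
\[|\sigma c-c|\cdot\rad D^r(t)<1.\]
\end{corollary}
\begin{proof}
Lemma~\ref{lm:filtration}(4) gives $\cL(\sigma(c)\tau)\simeq\cL(c\tau)$. Apply Lemma~\ref{lm:AS}.
\end{proof}

\subsection{Linearity at the slope}
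The first part of the next lemma is the usual construction of the refined Swan conductor; compare \cite{AS1}.

\begin{lemma}\label{lm:slope}
\begin{enumerate}
\item If $V$ has a single slope $s>0$, then $V|_{D^s(t)}$ is a sum of sheaves $\cL(c\tau)$ with $|c|\rad D^s(t)=1$.
\item For any $V$ and $r>0$, the restriction $V|_{D^r(t)}$ is linear if and only if $r>\delta(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a finite Galois extension $E/K_t$ such that $G_E\cap G_t^s$ acts trivially on $V_t$ and $G_E\supset G_t^r$ for all $r>s$. The $p$-group $\Gamma=\Gal(E/K_t)^s$ acts by translations on the affine line to which $D_E^{h(s)}$ reduces. The action is faithful, because the higher ramification groups are trivial. So the reduction of $D_E^{h(s)}\to D^s(t)$ is the \'etale isogeny $\mathbb G_a\to\mathbb G_a/\Gamma\simeq\mathbb G_a$. Non-trivial characters of its kernel give sheaves $\cL(bu)$ with $b\in\bar k^\times$, and the trivial character does not occur in $V$.

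(2) A section of $V\otimes\cL(-c\tau)$ over $D^r(t)$ extends to a neighborhood \cite[Section 4.3]{Be}, hence to a slightly larger disc. So linearity is an open condition on $r$. It also passes to smaller discs.
\end{proof}

\section{Fourier transform}\label{sc:fourier}

\subsection{Restriction to discs}
By the Katz--Gabber theorem (\cite{Ka1}, \cite[2.2.2]{La}), a representation $V$ extends functorially to a lisse sheaf $\cV$ on $\mathbb G_{m,k}$ that is tame at the other end. Put
\[\widehat\cV=R^1\pr_{2!}(\cV\otimes\cL(\tau\xi)).\]
For totally wild $V$ in the source category, $\Four(V)$ is the totally wild summand of $\widehat\cV|_{\Spec k((z'))}$ \cite[Sections 2.3--2.4]{La}. At $\xi=\infty$, this is Laumon's stationary phase decomposition, to which the tame end contributes a tame term. At $\xi=0$, it follows from the exact sequence of vanishing cycles, whose other terms are unramified.

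Direct images with compact support commute with analytification and base change \cite[Sections 7.1, 7.7]{Be}. Hence the same formula computes $\widehat\cV$ analytically over $X'$. In particular,
\[\widehat\cV_x=H^1_c(\mathbb G_{m,C}^{an},\cV\otimes\cL(x\tau)).\]

\begin{lemma}\label{lm:onto}
Let $V$ be in the source category, with a single slope $s>0$. Let $x\in X'$, and let $D_1,\dots,D_m$ be disjoint closed discs with radii in $|C^\times|$, contained in $\{|x\tau|=|z|^{-s}\}$. Then the restriction map
\[\widehat\cV_x\to\bigoplus_iH^1(D_i,V\otimes\cL(x\tau))\]
is surjective.
\end{lemma}
\begin{proof}
Work modulo $\ell^n$. The source is then finite, so surjectivity will pass to the limit. Let $Y$ be the complement of the discs in $\mathbb G_{m,C}^{an}$, a connected smooth curve. The cokernel embeds in $H^2_c(Y,\cV\otimes\cL(x\tau))$. By Poincar\'e duality \cite[Section 7.3]{Be}, it is enough to show that $\cV^\vee\otimes\cL(-x\tau)$ has no non-zero sections on $Y$.

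Since $\kappa\ne0$, the radius of $D^s(t_1)$ is a strictly monotone function of $|t_1|$. So there is $t_1\in X$ with $|x|\rad D^s(t_1)<1$. The disc $D^s(t_1)$ lies in $Y$. On it, $\cL(-x\tau)$ is constant, and $V^\vee$ has no non-zero sections by Lemma~\ref{lm:filtration}(4).
\end{proof}

\subsection{Construction of Legendre boxes}
In this subsection, $V$ is an irreducible representation of slope $s>0$ in the source category. Fix $t\in X$, and put $\delta=\delta(V)$ and $\rho_r=\rad D^r(t)$.

\begin{proposition}\label{pp:open}
We have $0<\delta<s$. On the open disc $\{|\tau-t|<\rho_\delta\}$, the local system $V$ is a sum of sheaves $\cL(-x\tau)$, where $x$ is a point of $X'$ with $|z'(x)|=|z(t)|^\kappa$.
\end{proposition}
\begin{proof}
Call $x$ a \emph{frequency at depth $r$} if $\cL(-x\tau)$ is a summand of $V|_{D^r(t)}$. By Lemma~\ref{lm:slope}, $\delta<s$, and a frequency at depth $r\le s$ satisfies $|x|\rho_s=1$. This is equivalent to $|z'(x)|=|z(t)|^\kappa$.

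Suppose $\delta=0$. Fix $0<r_0<s$ and a frequency $x_0\in\Omega$ at depth $r_0$. For each $0<r<r_0$, some frequency $x_r$ at depth $r$ satisfies $|x_r-x_0|<1/\rho_{r_0}$. Corollary~\ref{co:move} then gives $|\sigma x_0-x_0|<1/\rho_{r_0}$ for all $\sigma\in\bigcup_{r>0}\cA_t^r$. By Lemma~\ref{lm:filtration}, this union equals $\bigcup_{r>0}\cA_{x_0}^r$ and is transitive on the points of $\{|\xi-x_0|<|x_0|\}$. As $|x_0|>1/\rho_{r_0}$, we have a contradiction. So $\delta>0$.

The last claim needs an argument, because $C$ is not spherically complete. Let $G_t^{\delta+}$ be the closure of $\bigcup_{r>\delta}G_t^r$. Its image in $GL(V_t)$ equals that of $G_t^r$ for $r$ close to $\delta$, so it acts by characters of order $p$. Fix one of them, $\theta$. Choose a finite Galois extension $E/K_t$ such that $G_E\cap G_t^{\delta+}$ acts trivially, and let $N\subset E$ be the fixed field of $G_t^{\delta+}$. As a character of $\Gal(E/N)$, $\theta$ corresponds to $\cL(g)$ for some $g\in N$.

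For $r>\delta$, the map $D_N^{h(r)}\to D^r(t)$ is an isomorphism. Write $D_N^{h(r)}=\{|u|\le R_r\}$, where $u=\Pi-\pi$, and expand
\[g=\sum g_nu^n,\qquad\tau=\sum f_nu^n.\]
Then $|f_1|R_r=\rho_r$. Both series converge for $|u|<|\pi|$, and $R_\delta<|\pi|$ because $\delta>0$. For $\delta<r\le s$, let $Y_r$ be the set of $y\in C$ such that $\cL(g+y\tau)$ is constant on $\{|u|\le R_r\}$. It is an open disc of radius $1/\rho_r$ inside $\{|y|=1/\rho_s\}$, and it shrinks as $r$ decreases. We must show that $\bigcap_rY_r\ne\emptyset$.

Choose $J$ such that, whenever $|y|\le1/\rho_s$, the terms of $g+y\tau$ of degree greater than $p^J$ have norm less than $1$ on $\{|u|\le R_\delta\}$. Put
\[P(y)=\sum_{j=0}^J(g_{p^j}+yf_{p^j})^{p^{J-j}}.\]
By Lemma~\ref{lm:AS}, $|P(y)|<R_r^{-p^J}$ for $y\in Y_r$. The polynomial $P$ has degree $p^J$ and leading coefficient $f_1^{p^J}$. So one of its roots is at distance less than $1/(|f_1|R_r)=1/\rho_r$ from $y$, and this root lies in $Y_r$. Since $P$ does not depend on $r$, one root lies in all $Y_r$. Any $x\in\Omega$ within $1/\rho_\delta$ of this root has the same property.
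\end{proof}

Let $x$ be as in Proposition~\ref{pp:open}. Put
\[\delta'=(s-\delta)/\kappa,\qquad D=D^\delta(t),\qquad D'=D^{\delta'}(x).\]
Then $\rad D'=1/\rho_\delta$, so $B=D\times D'$ is a Legendre box of $V$. Every Legendre box of $V$ arises in this way for some $t$. Let $V_0\subset V_t$ be the stalk of the $\cL(-x\tau)$-isotypic part of $V$ on the residue disc of $t$.

\begin{proposition}\label{pp:box}
\begin{enumerate}
\item $(V_B)_t=V_0$, and $V_B\otimes\cL(x_1\tau)$ satisfies the hypotheses of Lemma~\ref{lm:reduction} for every $x_1\in D'$. In particular, $\delta$ is rational.
\item $\cA_t^\delta=\cA_x^{\delta'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\cA_t^r=\cA_x^{\Psi(r)}$. Let $r>\delta$ and $\sigma\in\cA_t^r$. Corollary~\ref{co:move}, applied at all depths in $(\delta,r]$, gives $|\sigma x-x|\le1/\rho_\delta$. By Lemma~\ref{lm:filtration}(2), $\Psi(r)\ge\delta'$. By continuity $\Psi(\delta)\ge\delta'$, so $\cA_t^\delta$ preserves $D'$.

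(1) The class of $\cL(-x\tau)$ on a residue disc of $D$ depends only on $D'$. Hence $G_t^\delta$ preserves $V_0$, and $V_0$ is the stalk of a local subsystem $W\subset V|_D$. The group $\cA_t^\delta$ preserves $W$ and $D'$ and permutes the residue discs of $D$ transitively. So $W\otimes\cL(x_1\tau)$ is constant on all of them, and $W=V_B$. If $W$ were linear, then $V|_D$ would be linear, contrary to Lemma~\ref{lm:slope}(2).

(2) Suppose $\Psi(\delta)>\delta'$. Then $\cA_t^r$ preserves $D'$ for some $r<\delta$. For $\sigma\in\cA_t^r$, part (1) and Lemma~\ref{lm:reduction} give
\[H^1(\sigma D,V\otimes\cL(x\tau))\simeq H^1(D,V\otimes\cL(\sigma^{-1}(x)\tau))\ne0.\]
The discs $\sigma D$ are all the discs of depth $\delta$ in $D^r(t)$. There are infinitely many of them, and they are pairwise disjoint. This contradicts Lemma~\ref{lm:onto}, since $\widehat\cV_x$ is finite-dimensional.
\end{proof}

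Denote the group in (2) by $\cA_B$. By Lemma~\ref{lm:filtration}, it does not depend on $(t,x)\in B$, and it is transitive on the points of $D$ and on those of $D'$. Part (1) gives
\begin{equation}\label{eq:stalk}
V_t=\bigoplus_{B=D\times D',\ t\in D}(V_B)_t,
\end{equation}
and $G_t$ permutes the summands transitively. So the boxes of $V$ form one $\cA$-orbit. It follows that, for any $x\in X'$, the boxes with $x\in D'$ form one $G_x$-orbit. This orbit is finite, because $\Omega$ is algebraic over $K_x$. Its members have the same $D'$ and pairwise disjoint discs $D$.

\begin{lemma}\label{lm:recognize}
Let $B=D\times D'$ be a Legendre box of $V$, and let $x\in D'$. Let $W$ be an irreducible wild representation in the source category such that $W\otimes\cL(x\tau)$ has a non-zero section on a residue disc of $D$. Then $B$ is a Legendre box of $W$. The same holds for $W$ in the target category, with the roles of $D$ and $D'$ exchanged.
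\end{lemma}
\begin{proof}
$W$ is linear on that residue disc, so $\delta(W)\le\delta$. If the inequality is strict, then $W|_D$ is linear and has a summand $\cL(-x_1\tau)$ with $x_1\in D'$. By Corollary~\ref{co:move}, $\cA_B$ keeps $x_1$ in its residue disc. This is impossible, since $\cA_B$ is transitive on the points of $D'$ and $\rad D'\in|C^\times|$. The argument uses only properties of $B$ that are symmetric in $D$ and $D'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}}
The boxes of an irreducible representation are determined by any one constituent of its restriction to wild inertia. So a totally wild $V$ is canonically a direct sum of representations in each of which all constituents have the same boxes. By Lemma~\ref{lm:recognize}, $V_B$ involves only the summand to which $B$ belongs. We may therefore assume that all constituents of $V$ have the same boxes. Note that $V_B$ is a sum of isotypic components of the semisimple local system $V|_D$, so there is a canonical projection $V|_D\to V_B$.

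Fix $x\in X'$. Consider the boxes $B=D\times D'$ with $x\in D'$, and let $\Delta\subset D'$ be the residue disc of $x$. For each of them, choose $t_B\in D$. On $D\times\Delta$ we have $|(\tau-t_B)(\xi-x)|<1$, and so
\[\cL(\tau\xi)\simeq\cL(x\tau)\otimes\cL(t_B(\xi-x)).\]
By base change and the projection formula for $\pr_2:D\times\Delta\to\Delta$,
\[\cH_B:=R^1\pr_{2!}(V_B\otimes\cL(\tau\xi))\simeq H^1(D,V_B\otimes\cL(x\tau))\otimes\cL(t_B(\xi-x)).\]
Restriction to the discs $D$, followed by projection, defines a morphism
\[\widehat\cV|_\Delta\to\bigoplus_B\cH_B.\]
It is $G_x$-equivariant and functorial in $V$, and it is surjective by Lemma~\ref{lm:onto}. The tame part of $\widehat\cV$ is constant on $\Delta$. The sheaves $\cL(t_B\xi)$ are not, because $|t_B|\rad D'>1$. So the tame part maps to zero, and we obtain a surjection
\begin{equation}\label{eq:res}
\Four(V)|_\Delta\to\bigoplus_B\cH_B.
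\end{equation}

If $V$ is irreducible, then $\Four(V)_x$ is an irreducible representation of $G_x$, and the target of \eqref{eq:res} is non-zero by Proposition~\ref{pp:box}(1) and Lemma~\ref{lm:reduction}. So \eqref{eq:res} is an isomorphism. Both sides are exact in $V$; for the right-hand side, this is because exact sequences split on $D$. Hence \eqref{eq:res} is always an isomorphism. Its stalk at $x$ gives (2).

For irreducible $V$, the isomorphism \eqref{eq:res} shows that $\Four(V)\otimes\cL(-t_B\xi)$ has a non-zero section on $\Delta$. By Lemma~\ref{lm:recognize}, $B$ is a Legendre box of $\Four(V)$, and $\delta(\Four(V))=\delta'$. The boxes of $V$ and those of $\Four(V)$ each form one $\cA$-orbit, so they coincide. This proves (1). The sheaves $\cL(t_B\xi)|_\Delta$ are pairwise non-isomorphic, so \eqref{eq:res} also gives
\begin{equation}\label{eq:family}
\Four(V)_B|_\Delta\simeq R^1\pr_{2!}(V_B\otimes\cL(\tau\xi)).
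\end{equation}

In (3), Lemma~\ref{lm:reduction} gives everything except the shape of $Q$. Fix $t\in D$, and choose a finite Galois extension $E/K_t$ such that $V$ is constant on $\widetilde D=D_E^{h(\delta)}$. Let $A:\Aone\to\Aone$ be the reduction of $\widetilde D\to D$, in coordinates centered at the base points. By Lemma~\ref{lm:filtration}(2), $\cA_B$ acts on both lines by translations, and transitively. The map $A$ is equivariant and $A(0)=0$, so $A$ is additive.

On $\widetilde D$, the sheaf $V_B\otimes\cL(x\tau)$ is a sum of copies of $\cL(x\tau)$. So $\cL(x\tau)|_{\widetilde D}$ has good reduction $\cL(f(w))$, and $A^*Q$ is a sum of copies of $\cL(f(w))$. We may take $f=\sum f_nw^n$ with all exponents prime to $p$. An element $\sigma\in\cA_B$ multiplies $\cL(x\tau)$ by $\cL((\sigma x-x)\tau)$. The latter sheaf has reduction $\cL(bA(w))\simeq\cL(b'w)$ for some $b,b'\in\bar k$. Thus, for every $v\in\bar k$, the polynomial $f(w+v)-f(w)$ is Artin--Schreier equivalent to a linear one. For $j>1$ prime to $p$, this says that
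\[\sum_{m\ge0}\ \sum_{n>jp^m}\left(f_n\binom n{jp^m}\right)^{1/p^m}v^{\,n/p^m-j}=0\qquad(v\in\bar k).\]
The exponents of $v$ are distinct, so $f_n\binom nj=0$ for all $n>j$.

Suppose that $p\nmid n$ and the digits of $n$ in base $p$ add up to at least three. Choose $j$ prime to $p$, with digit sum two, whose digits do not exceed those of $n$. Then $1<j<n$ and $\binom nj\ne0$ by Lucas' theorem, so $f_n=0$. The remaining exponents are $1$ and $1+p^i$. \qed

\subsection{Examples of linear depth}\label{sc:examples}
\begin{example}
Let $V$ be irreducible and induced from $\cL(f)\otimes\chi$ on an extension of ramification index $e$, where $\chi$ is tame and $f$ has a pole of order $n=es$. Assume that $p$ divides none of the integers $e$, $n$, $\kappa e$. Expand a branch of $f$ in powers of $u=\tau/t-1$. All coefficients have absolute value at most $|z(t)|^{-s}$, and the assumption gives equality for the coefficient of $u^2$. By Lemma~\ref{lm:AS}, $\delta(V)=s/2$, and the boxes are centered at the points $(t,-df/d\tau)$. This is the classical Legendre transform. Theorem~\ref{th:C} applies to all kernels whose slopes are less than half the slope of $\Four(V)$. Theorem~\ref{th:B} applies to all kernels of the same form as $V$ whose slope is less than that of $\Four(V)$.
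\end{example}

\begin{example}
In the case $(0,\infty)$, take $V=\cL(\tau^{-s})$ with $s+1=qm$, where $q>1$ is a power of $p$ and $p\nmid m$. Since
\[(1+u)^{-s}=(1+u)(1+u^q)^{-m}=1+u-mu^q-mu^{q+1}+\cdots,\]
Lemma~\ref{lm:AS} gives $\delta(V)=s/(q+1)$. By Theorem~\ref{th:A}, the linear depth of $\Four(V)$ is $q/(q+1)$ times its slope.
\end{example}

\section{Katz--Radon transform}\label{sc:radon}

\subsection{Proof of Theorem~\ref{th:B}}
As before, we may assume that all constituents of $V$ have the same boxes. Put $U=\Four(V)$, $\delta'=\delta(U)$, and $M=U\otimes T$. Let $D'\subset X'$ be any disc of depth $\delta'$. By \eqref{eq:stalk} for the constituents of $U$, and by the hypothesis on $T$,
\[U|_{D'}=\bigoplus_DU_{D\times D'},\qquad T|_{D'}=\bigoplus_{[b]}T_{[b]}.\]
Here $T_{[b]}$ is the $\cL(b\xi)$-isotypic part, and $[b]$ is the class of $b\in\Omega$ modulo elements of absolute value less than $1/\rad D'$.

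Hence $M$ is linear on the residue discs of $D'$. It has no linear summand on $D'$ itself, because $U$ has none and $T$ is linear. So every irreducible constituent of $M$ is wild and has linear depth exactly $\delta'$. In particular, $\Rad_T(V)$ is totally wild. The Legendre boxes of $M$ are the products $(D+b)\times D'$ with $T_{[b]}\ne0$, and
\[M_{D_1\times D'}=\bigoplus_{D+b=D_1}U_{D\times D'}\otimes T_{[b]}.\]
Theorem~\ref{th:A}(2) for $\Four^{-1}$ now gives a finite decomposition
\begin{equation}\label{eq:inverse}
\Rad_T(V)_t\simeq\bigoplus_{B=D\times D'}\ \bigoplus_{[b]:\ t-b\in D}H^1\bigl(D',U_B\otimes T_{[b]}\otimes\cL(-t\xi)\bigr)(1).
\end{equation}

Put $a=t-b$. The classes $[b]$ in \eqref{eq:inverse} correspond to the residue discs $[a]$ of $D$. Since $T_{[b]}\otimes\cL(-b\xi)$ is the maximal constant subsheaf of $T\otimes\cL(-b\xi)$ on $D'$, the cup product maps
\[H^1\bigl(D',U_B\otimes\cL(-a\xi)\bigr)(1)\otimes H^0\bigl(D',T\otimes\cL((a-t)\xi)\bigr)\]
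isomorphically onto the corresponding term of \eqref{eq:inverse}. As $a$ varies in $[a]$, this is an isomorphism of local systems with constant target. By \eqref{eq:family} for $\Four^{-1}$, the first factor is the local system $V_B|_{[a]}$. This proves the formula. All maps used are functorial in $V$ and $T$ and commute with transport of structure by $G_t$. \qed

\subsection{Proof of Theorem~\ref{th:C}}
The slopes of $T$ are less than those of $\Four(V)$, so $\Rad_T(V)$ is defined. By Lemma~\ref{lm:filtration}(4), $T$ is constant on each $D'$. So Theorem~\ref{th:B} applies, and only the residue discs $[a]$ that contain $t$ contribute. Taking $a=t$, which is fixed by $G_t$, gives the first formula.

Now let $V$ be irreducible, and let $\Gamma\subset\cA$ be the stabilizer of $B$. By Lemma~\ref{lm:filtration}(3) and Proposition~\ref{pp:box}(2),
\[\Gamma=\cA_BH=\cA_BH',\qquad\cA_B\cap H=G_t^\delta,\qquad\cA_B\cap H'=G_x^{\delta'}.\]
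Define $\phi$ as the composition
\[H/G_t^\delta\simeq\Gamma/\cA_B\simeq H'/G_x^{\delta'}.\]
By Lemma~\ref{lm:filtration}(4), $\Gamma$ acts on $H^0(D',T)$ through $\Gamma/\cA_B$. As a representation of $H'$, this space is $T_x$; so as a representation of $H$, it is $\phi^*T_x$. The boxes with $t\in D$ form the orbit $G_t/H$. The two induction formulas therefore follow from \eqref{eq:stalk} and the first formula. \qed

\begin{proof}[Proof of Corollary~\ref{co:tame}]
(1) For each box with $t\in D$, the disc $D'$ lies in a unique $\gamma\in S$. The space $V_t[\gamma]$ is the sum of the $(V_B)_t$ with $D'\subset\gamma$. A tame $T$ is constant on $\gamma$, so $H^0(\gamma,T)=H^0(D',T)$. Now group the terms in Theorem~\ref{th:C}.

(2) Choose $y\in\Omega$ with $y^d=t$. Each $\gamma\in S$ contains a point $x=ay^{-(c+d)}$ with $a\in k^\times$. As $c+d$ is prime to $d$, the stabilizer of $\gamma$ in $G_t$ is the Galois group of $k((y))$. It acts on $H^0(\gamma,T)=T_x$ by the character
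\[\cK_{\chi^{-1}}(x)\simeq\cK_\chi(y)^{\otimes(c+d)}\simeq\cK_\eta(y)^{\otimes d}\simeq\cK_\eta(t).\]
So the $G_t$-equivariant family of lines $H^0(\gamma,T)$, $\gamma\in S$, is isomorphic to the constant family with fiber $(\cK_\eta)_t$. Fix such an isomorphism. It does not involve $V$, so together with (1) it gives an isomorphism of functors.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition~\ref{pp:sharp}]
Put $U=\Four(V)$.

(1) At depths $r\ge\delta'$, the local system $M$ is linear, so $U^\vee\otimes M$ is linear if and only if $U$ is. Thus $\delta(T)=\delta'$. The trivial representation is a direct summand of $U\otimes U^\vee$, so $M$ is a direct summand of $U\otimes T$.

(2) Fix $x\in X'$. Let $t_1,\dots,t_m$ be centers of the discs $D$ in the boxes with $x\in D'$, and let $\rho$ be their common radius. Then $|t_i-t_j|>\rho$ for $i\ne j$. Put $\beta_r=1/\rad D^r(x)$, so that $\beta_{\delta'}=\rho$. Choose $r_0>\delta'$, less than the slope of $U$, such that $\beta_{r_0}<|t_i-t_j|$ for all $i\ne j$.

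Let $T$ have a single slope $r\in(\delta',r_0)$. On $D^r(x)$, the local system $U$ is a sum of the sheaves $\cL(t_i\xi)$. By Lemma~\ref{lm:slope}(1), $U\otimes T$ is a sum of sheaves $\cL((t_i+b)\xi)$ with $|b|=\beta_r$. Since $|t_i+b-t_j|\ge\beta_r$ for all $i,j$, the two have no common summand. So no constituent of $U\otimes T$ has the boxes of $U$. By Theorem~\ref{th:A}(1), no constituent of $\Rad_T(V)$ has the boxes of $V$. The claim now follows from Lemma~\ref{lm:recognize}.
\end{proof}

\begin{example}
The inequality in Theorem~\ref{th:C} has to be strict. Take $p$ odd, $k=\mathbb F_p$, the case $(\infty,\infty)$, and $V=\cL(\tau^2)$. Then $\delta=\delta'=1$. For $a\in k$, the kernel $T=\cL(a\xi)$ has slope at most $1$, and
\[\Rad_T(V)\simeq\cL((\tau-a)^2)\simeq V\otimes\cL(a^2-2a\tau).\]
Because of the constant term, the last factor is not multiplicative in $T$. So it is not of the form $\phi^*T$ for any homomorphism $\phi$.
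\end{example}

\end{document}
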